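\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\ra}{\Rightarrow}
\newcommand{\lra}{\Leftrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\smax}{{\star}\text{-}\mathrm{Max}}
\newcommand{\tmax}{t\text{-}\mathrm{Max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Star stability and finite character: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a (semi)star operation $\star$ that is spectral and of finite type,
Gabelli and Picozza characterized $\star$-stable domains by means of their
localizations. We give a short proof of their theorem, using only the formal
rules for products and quotients of ideals. The main step, that a
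$\star$-stable domain has $\star$-finite character, works for every
(semi)star operation of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

An integral domain is \emph{stable} when each of its nonzero ideals $I$ is
invertible over the ring $(I:I)$. The notion goes back to the work of J.~Sally
and W.~Vasconcelos on Noetherian rings \cite{SV}. B.~Olberding reduced it to
the local case in 2002, by showing that the stable domains are exactly the
locally stable domains of finite character \cite[Theorem 3.3]{O2}. S.~Gabelli
and G.~Picozza then defined stability relative to a semistar operation $\star$.
Their main theorem \cite[Theorem 1.9]{GP} extends Olberding's result to
(semi)star operations that are spectral and of finite type. It also shows that
finite character can be traded for a finiteness condition on each ideal over
its endomorphism ring, and that $\star$-stability forces $\star=w$. The purpose
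of this note is to give a simpler proof of the whole of that theorem.

The difficult point is finite character. The argument in \cite{GP} starts from
a structural result of Olberding: in a quasilocal stable domain, every nonzero
ideal is principal over its endomorphism ring \cite[Lemma 3.1]{O2}. This yields
a $\star$-invertible ideal between $M^2$ and $M$, for each $\star$-maximal
ideal $M$. One then adds the inverses of these ideals, computes the
endomorphism ring of the sum, and dualizes. The same structural result is used
twice more in the converse.

Finite character was later proved for the larger class of Clifford regular
domains by S.~Bazzoni \cite[Theorem 4.7]{B}, and for its analogue relative to
spectral operations of finite type in \cite[Theorem 5.2]{GP2}. Gabelli's survey
\cite{G} offers two concise arguments that apply to stable domains. One
\cite[Theorem 12(b)]{G} combines Olberding's lemma with a theorem of
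M.~Zafrullah on comaximal invertible ideals \cite{Z}. The other
\cite[Theorem 12(d)]{G} combines Zafrullah's theorem with a comaximality
criterion for finite character and with D.~Rush's results on integral overrings
of finitely stable domains \cite{R}.

None of these tools is needed here. From the proofs in \cite{O2,GP} we keep the
idea of forming a sum indexed by maximal ideals and passing to a finite subsum.
What changes is that the summands need not be invertible, so that they can be
written down at once. Given a nonzero nonunit $x$ of a stable domain $R$, let
\[
A:=\sum_{M\ni x}(M:M^2),
\]
where $M$ runs over the maximal ideals containing $x$. Stability of $A$ makes
$AR_M$ a ring for all but finitely many of these $M$. Stability of $M$ gives
$1\in MA$, while $1\notin M^2AR_M$; so $AR_M$ is a ring for none of them.

In Section 1 we turn this observation into a single chain of inclusions, valid
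for any (semi)star operation of finite type. In Section 2 we complete the proof
of the theorem. There too Olberding's lemma is avoided, since finite generation
of invertible ideals is enough.

\medskip
We fix a domain $R$ with quotient field $K\neq R$. The letters $E,F$ stand for
nonzero $R$-submodules of $K$. We write $(E:F):=\{z\in K\mid zF\sub E\}$ and
$E_M:=ER_M$, for a prime ideal $M$. Clearing denominators shows that
\begin{equation}\label{colon}
(E:F)_M=(E_M:F)\qquad\text{if $F$ is finitely generated.}
\end{equation}

A \emph{(semi)star operation} on $R$ is a closure operator $E\mapsto E^\star$
on the nonzero $R$-submodules of $K$ such that $R^\star=R$ and
$(zE)^\star=zE^\star$ for $0\neq z\in K$. Its restriction to the modules over
an overring is denoted by $\dot\star$. We use only the first properties of
these operations, recalled below; a reference is \cite{FH}. The axioms give
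\begin{equation}\label{rules}
(EF)^\star=(E^\star F)^\star=(E^\star F^\star)^\star,\qquad
(E^\star:F)=(E^\star:F^\star),
\end{equation}
and $(E^\star:F)$ is $\star$-closed when it is nonzero. In particular,
$1\in E^\star$ and $1\in F^\star$ imply $1\in(EF)^\star$.

The operation $\star$ is \emph{of finite type} if every $E^\star$ is the union
of the modules $F^\star$ with $F\sub E$ finitely generated. Suppose this is so.
A nonzero ideal $I=I^\star$ is a \emph{$\star$-ideal}, and $\smax(R)$ is the
set of maximal proper $\star$-ideals. Its members are prime, and every proper
$\star$-ideal lies in one of them. The domain $R$ has \emph{$\star$-finite
character} if no nonzero element lies in infinitely many of them. We set
\[
E^{\tilde\star}:=\bigcap_{M\in\smax(R)}E_M .
\]
The condition $\star=\tilde\star$, also expressed by saying that $\star$ is
\emph{spectral and of finite type}, thus means that $\star$ is of finite type
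and is given by this intersection.

The identity operation is denoted by $d$. As usual, $E^v:=(R:(R:E))$, the
module $E^t$ is the union of the $F^v$ with $F\sub E$ finitely generated, and
$w:=\tilde t$. If $\star$ is of finite type, then $E^\star\sub E^t\sub E^v$, so
every $t$-ideal is a $\star$-ideal.

\section{$\star$-Finite character}

Let $\star$ be a (semi)star operation on $R$, let $I$ be a nonzero fractional
ideal, and put $T:=(I^\star:I^\star)$. Following \cite{GP}, $I$ is called
\emph{$\star$-stable} if $(I^\star(T:I^\star))^\star=T$. The domain $R$ is
\emph{$\star$-stable} if all its nonzero ideals are; by scaling, the same then
holds for its nonzero fractional ideals. For $\star=d$ this is ordinary
stability. We write
\[
I^\dagger:=(I^\star:I^2),
\]
a module that is nonzero because it contains $(R:I)$. The following restatement
of the definition is well known; it is used, for instance, in the proof of
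\cite[Lemma 2.4]{GP2}.

\begin{lemma}\label{crit}
A nonzero fractional ideal $I$ is $\star$-stable if and only if
$1\in(II^\dagger)^\star$.
\end{lemma}

\begin{proof}
By \eqref{rules}, $T=(I^\star:I)=T^\star$ and $(T:I^\star)=(T:I)=I^\dagger$.
Hence $(I^\star(T:I^\star))^\star=(II^\dagger)^\star$. This is an ideal of $T$,
so it equals $T$ exactly when it contains $1$.
\end{proof}

\begin{prop}\label{fc}
Let $\star$ be a (semi)star operation of finite type on $R$. If $R$ is
$\star$-stable, then $R$ has $\star$-finite character.
\end{prop}

\begin{proof}
Let $x$ be a nonzero nonunit of $R$, let $\La$ be the set of $\star$-maximal
ideals containing $x$, and put
\[
A:=\sum_{N\in\La}N^\dagger=\sum_{N\in\La}(N:N^2).
\]
Since $x^2A\sub R$, the module $A$ is a fractional ideal, and so
$1\in(AA^\dagger)^\star$. As $\star$ is of finite type,
$1\in(BA^\dagger)^\star$ for some finite subsum $B:=\sum_{N\in\La_0}N^\dagger$.
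We claim that $\La=\La_0$.

Suppose that $M\in\La\setminus\La_0$. For $N\in\La$ different from $M$ we have
$N^\dagger\sub R_M$, because $N^2N^\dagger\sub R$ and $N^2\not\sub M$. Together
with $M^2M^\dagger\sub M$, this gives
\[
B\sub R_M\qquad\text{and}\qquad M^2A\sub MR_M .
\]
On the other hand $1\in(MM^\dagger)^\star\sub(MA)^\star$, since $M$ is
$\star$-stable. Using \eqref{rules} and $A^2A^\dagger\sub A^\star$, we obtain
\[
1\in\bigl((MA)^2\,BA^\dagger\bigr)^\star\sub(M^2AB)^\star\sub(MR_M)^\star=MR_M,
\]
a contradiction. The last equality holds because $\star$ is of finite type and
each finitely generated submodule of $MR_M$ lies in one of the $\star$-closed
modules $s^{-1}M$, $s\in R\setminus M$.
\end{proof}

The next statement, and in substance its proof, come from
\cite[Proposition 1.5 and Corollary 1.6]{GP}. We include the argument to keep
the note self-contained.

\begin{prop}\label{w}
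Let $\star$ be a (semi)star operation of finite type on $R$. If $R$ is
$\star$-stable, then $\smax(R)=\tmax(R)$, and therefore $\tilde\star=w$.
\end{prop}

\begin{proof}
Let $M\in\smax(R)$. If $(R:M)=R$, then $M^\dagger\sub((R:M):M)=R$ and
$1\in(MM^\dagger)^\star\sub M$, which is absurd. Hence
$M^t\sub M^v\subsetneq R$. Since $t$-ideals are $\star$-ideals, $M=M^t$ and $M$
is $t$-maximal. Conversely, a $t$-maximal ideal is a proper $\star$-ideal. It
thus lies in some $M\in\smax(R)$, and it equals $M$ because $M=M^t$.
\end{proof}

\section{$\star$-Locally stable domains}

We can now prove the theorem of Gabelli and Picozza \cite[Theorem 1.9]{GP}.

\begin{thm}\label{main}
For a (semi)star operation $\star=\tilde\star$ on a domain $R$, the following
are equivalent:
\begin{enumerate}
\item[(i)] $R$ is $\star$-stable.
\item[(ii)] $R_M$ is stable for every $M\in\smax(R)$, and $R$ has
$\star$-finite character.
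\item[(iii)] $R_M$ is stable for every $M\in\smax(R)$, and, for every nonzero
ideal $J$ of $R$, the ideal $J^\star$ is $\dot\star$-finite in
$T:=(J^\star:J^\star)$; that is, $J^\star=(FT)^\star$ for some finitely
generated $R$-module $F$.
\end{enumerate}
When they hold, $\star=w$.
\end{thm}

\begin{proof}
Let $J$ be a nonzero ideal of $R$ and put $I:=J^\star$, $T:=(I:I)$. The letter
$M$ ranges over $\smax(R)$. Since $J\sub I\sub J_M$, we have $I_M=J_M$; so, as
$J$ varies, $I_M$ runs through all nonzero ideals of $R_M$. By Lemma \ref{crit}
for the identity operation on $R_M$, the ideal $I_M$ is stable if and only if
$1\in I_M(I_M:I_M^2)$.

\smallskip
(i)$\ra$(ii) We have
$1\in(II^\dagger)^\star\sub I_MI^\dagger\sub I_M(I_M:I_M^2)$, so $R_M$ is
stable. The $\star$-finite character is given by Proposition \ref{fc}.

\smallskip
(ii)$\ra$(iii) Choose $0\neq x\in I$. For each of the finitely many $M$
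containing $x$, the ideal $I_M$ is invertible over $(I_M:I_M)$, hence generated
over this ring by finitely many elements of $I$. Let $F\sub I$ be the ideal of
$R$ generated by all these elements and by $x$. Then
\[
I_M=F\,(I_M:I_M)\qquad\text{for every $M$,}
\]
both sides being $R_M$ if $x\notin M$. Multiplying by $(I:F)$, we get
$(I:F)I_M\sub I_M$. Thus $(I:F)I\sub\bigcap_M I_M=I$, that is, $(I:F)=T$. By
\eqref{colon},
\[
I_M=F\,(I_M:I_M)\sub F\,(I_M:F)=(FT)_M\sub I_M .
\]
Intersecting over $M$ gives $I=(FT)^\star$.

\smallskip
(iii)$\ra$(i) Write $I=(FT)^\star$ with $F$ finitely generated. Then $F\sub I$
and $(I^2)^\star=(F^2T)^\star$. From \eqref{rules} and $(I:T)=I$ we get
$I^\dagger=(I:F^2T)=(I:F^2)$. Hence, by the stability of $I_M$ and
\eqref{colon},
\[
1\in I_M(I_M:I_M^2)\sub I_M(I_M:F^2)=(II^\dagger)_M\qquad\text{for every $M$.}
\]
So $1\in(II^\dagger)^\star$. By Lemma \ref{crit}, $I$ is $\star$-stable, and
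then so is $J$.

\smallskip
Finally, (i) implies $\star=\tilde\star=w$ by Proposition \ref{w}.
\end{proof}

For $\star=d$, the equivalence (i)$\lra$(ii) is Olberding's theorem
\cite[Theorem 3.3]{O2}, which is thereby obtained without any structure theory
of quasilocal stable domains.

\begin{cor}
A domain is stable if and only if it has finite character and its localizations
at maximal ideals are stable.
\end{cor}

Unlike \cite[Theorem 1.9]{GP} and \cite[Theorem 5.2]{GP2}, Proposition \ref{fc}
does not require $\star$ to be spectral. We may therefore take $\star=t$.

\begin{cor}
A $t$-stable domain has $t$-finite character.
\end{cor}

\begin{rem}
(1) The hypothesis $\star=\tilde\star$ cannot be weakened to finite type in the
rest of Theorem \ref{main}. Indeed, there is a one-dimensional quasilocal
domain that is $t$-stable and not stable \cite[Example 2.6]{GP3}.

(2) The choice of $F$ in (ii)$\ra$(iii) is the classical way of patching local
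generators under finite character. A variant of it occurs in \cite{GP}, after a
separate proof that $(I:I)_M=(I_M:I_M)$; here $F$ is chosen first, and the
equality $(I:F)=T$ makes that step unnecessary. For $\star=d$, compare
\cite[Lemma 4.3]{O1}. The proof of (iii)$\ra$(i) is a condensed form of the one
in \cite{GP}.
\end{rem}

\end{document}
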